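# The complexity of a random picture: sharp rates for every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be the least number of balls needed to reproduce a sample of the Boolean model in the unit cube. Aurzada and Lifshits asked for the constant $a$ in $\mathbb P[K\ge n]=\exp(-(a+o(1))n\log n)$. In dimension $d\ge2$ they found it in two cases. We determine $\mathbb P[K\ge n]$ up to a factor $e^{O(n)}$ for every norm, for constant radii and for radii with a power-law density at zero. The answer is governed by the smallest caps of the unit ball. We also find the exact logarithmic asymptotics of the Hausdorff quantization error, in particular for all $\ell_p$ norms and all polyhedral norms.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$ and $Q=[0,1]^d$. Fix a norm $\|\cdot\|$ on $\mathbb R^d$, with closed unit ball $B$ and dual norm $\|\cdot\|_*$. Let $\Delta$ be the diameter of $Q$ in this norm. Let $N$ be Poisson with mean $\lambda$, let the $\xi_i$ be uniform in $Q$, and let the $R_i$ be copies of a positive variable $R$, all independent. The *random picture* is
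$$S=Q\cap\bigcup_{i=1}^N(\xi_i+R_iB).$$
Let $K$ be the least number of these balls that produce the same set $S$. The *quantization error* is
$$D(L)=\inf_{\#\mathcal C\le e^L}\ \mathbb E\min_{A\in\mathcal C}d_H(S,A),$$
where $d_H$ is the Hausdorff distance. We put $d_H(\emptyset,\emptyset)=0$ and $d_H(\emptyset,A)=\Delta$ for $A\neq\emptyset$.

We consider the two kinds of radius law studied in [AL].

* **(C)** $R\equiv\rho$, where $\rho B\subset(-1,1)^d$. For $\ell_p$ norms this means $\rho<1$.
* **(D)** $R$ has a density $f$, and for some $\alpha,r_0>0$ we have $f(r)\le Cr^{\alpha-1}$ on $(0,\Delta]$ and $f(r)\ge cr^{\alpha-1}$ on $(0,r_0)$.

Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $d$, $\lambda$, the norm and the law of $R$. We write $|\cdot|$ for volume, $|\cdot|_{d-1}$ for $(d-1)$-dimensional volume, and $\mu$ for the law of $(\xi_1,R_1)$. We identify the pair $(x,r)$ with the ball $x+rB$.

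### 1.2 Previous results

The quantization problem goes back to Vormoor [V]. The best results known to us are those of Aurzada and Lifshits [AL, Theorems 2, 3, 6, 7]. The table compares their bounds on the exponent $a$ with the values proved here.

| Case | Bounds on $a-1$ in [AL] | Value of $a-1$ |
|---|---|---|
| (C), $\ell_1$ | $\frac1{d-1}$ | $\frac1{d-1}$ |
| (C), $\ell_2$ | $[\frac1{d-1},\frac2{d-1}]$ | $\frac2{d-1}$ |
| (C), $\ell_\infty$ | $[0,\frac1{d-1}]$ | $\frac1{d-1}$ |
| (D), $\ell_1$ | $[\frac{\alpha\wedge1}d,\frac\alpha d\wedge\frac1{d-1}]$ | $\frac\alpha d\wedge\frac1{d-1}$ |
| (D), $\ell_2$ | $[\frac{\alpha\wedge1}d,\frac\alpha d\wedge\frac2{d-1}]$ | $\frac\alpha d\wedge\frac2{d-1}$ |
| (D), any norm | $[\frac{\alpha\wedge1}d,\frac\alpha d]$ | see Theorem 1 |

For the constant $\kappa$ in $-\log D(L)\sim\sqrt{2\kappa L\log L}$, [AL] gives:

* $\kappa=\frac1{d-1}$ under (C) for $\ell_1$;
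* $\frac1{d-1}\le\kappa\le\frac{2(d+1)}{d(d-1)}$ under (C) for $\ell_2$;
* $\frac{1+(\alpha\wedge1)/d}{d+1}\le\kappa\le\frac{1+\alpha/d}{d+1}$ under (D).

So for both problems the bounds matched only for $\ell_1$ under (C), and for $\alpha\le1$ under (D).

### 1.3 New results

For $\|u\|_*=1$ and $0<t\le1$, define the cap $\Gamma(u,t)=\{y\in B:\langle u,y\rangle\ge1-t\}$. Put
$$\sigma(t)=\min_{\|u\|_*=1}\frac{2|\Gamma(u,t)|}{t|B|},\qquad \delta(s)=\max\{t\in(0,1]:\sigma(t)\le1/s\}\quad(s>0).$$
Lemma 5 shows that $\delta$ is well defined. Finally, let
$$\omega_n=\delta(n)\ \text{ under (C)},\qquad \omega_n=\max_{1\le s\le n}(s/n)^{\alpha/d}\delta(s)\ \text{ under (D)}.$$

**Theorem 1.** For every norm, under (C) or (D),
$$\mathbb P[K\ge n]=(\omega_n/n)^n\,e^{O(n)}.$$

**Corollary 2.** Let $\gamma=\frac{p\wedge2}{d-1}$ for the $\ell_p$ norm, $1\le p<\infty$. Let $\gamma=\frac1{d-1}$ for any polyhedral norm, including $\ell_\infty$. Then $\mathbb P[K\ge n]=\exp(-an\log n+O(n))$, where
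$$a=1+\gamma\ \text{ under (C)},\qquad a=1+\min(\alpha/d,\gamma)\ \text{ under (D)}.$$
Under (D) with $\alpha\le d/(d-1)$, the formula holds for every norm with $a=1+\alpha/d$.

Call the norm *power-smooth* if there are $c,q>0$ such that $\|(v+v')/2\|_*\le1-c\|v-v'\|_*^q$ whenever $\|v\|_*,\|v'\|_*\le1$. The $\ell_p$ norms with $1<p<\infty$ are power-smooth, by the classical inequalities of Clarkson and Hanner. Put
$$\Phi_m(L)=\min_{n\in\mathbb N}\Big\{n\log\frac n{\omega_n}+\frac L{mn}\Big\}.$$

**Theorem 3.** As $L\to\infty$:

1. Under (C), $-\log D(L)\sim\Phi_d(L)$ for every norm.
2. Under (D), $-\log D(L)\sim\Phi_{d+1}(L)$ if the norm is power-smooth, and also for any norm with $\omega_n=n^{-\alpha/d+o(1)}$.

Elementary optimization, with $n\sim\sqrt{2L/(am\log L)}$, gives
$$\min_{n\in\mathbb N}\{an\log n+L/(mn)\}\sim\sqrt{2(a/m)L\log L}.\tag{1}$$
For Euclidean balls we therefore get $\kappa=\frac{d+1}{d(d-1)}$ under (C) and $\kappa=\min\big(\frac{1+\alpha/d}{d+1},\frac1{d-1}\big)$ under (D).

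Polyhedral norms with random radii behave differently.

**Theorem 4.** Let $B$ be a polytope and assume (D). Put $\gamma_*=2$ if $d=2$, and $\gamma_*=1/(d-2)$ if $d\ge3$. Then
$$-\log D(L)\sim\sqrt{2\kappa L\log L},\qquad \kappa=\frac{1+\min(\alpha/d,\gamma_*)}{d+1}.$$

When $\alpha>d/(d-1)$, this $\kappa$ exceeds $a/(d+1)$. Encoding the centres and radii of the $K$ essential balls is then not optimal.

We do not determine the constant in the $O(n)$ term of Theorem 1, nor $D(L)$ under (D) outside the cases of Theorems 3 and 4.

### 1.4 Method and credit

The main tool is a deterministic packing inequality, valid for every norm and for all radii at once (Proposition 7). It shows that if no ball is redundant, then half of the balls barely protrude from the union of the others. Deleting such a ball gives a recursion in $n$.

A deletion recursion of this kind was used by Bonnet, Calka and Reitzner [BCR] for Poisson hyperplane cells with many facets. The exponent $2/(d-1)$ also occurs in Bárány's theorem on random points in convex position [B]. Lemma 6 uses the comparison of caps with Macbeath regions known from Bárány and Larman [BL], and we prove the form we need. Our lower-bound configurations and the two coding arguments in Section 6 generalize those of [AL].

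## 2. Caps

Given $u$ and $t$, choose $y_0$ with $\langle u,y_0\rangle=\|y_0\|=1$. Put
$$\pi y=y-\langle u,y\rangle y_0,\qquad T=\pi\Gamma(u,t)\subset u^\perp,\qquad T'=T-T.$$
The projection $\pi$ has norm at most 2. Uniformly in $u,t,y_0$,
$$u^\perp\cap tB\subset T\subset2B,\qquad |\Gamma(u,t)|\asymp t|T|_{d-1}\asymp t|T'|_{d-1}.\tag{2}$$
The first inclusion holds because $(1-t)y_0+(u^\perp\cap tB)\subset\Gamma(u,t)$. Chords of the cap parallel to $y_0$ have length at most $t$. The chord over $0$ has length $t$, so by convexity those over $T/2$ have length at least $t/2$. This gives the first comparison. The second is the Rogers–Shephard bound $|T-T|_{d-1}\le4^{d-1}|T|_{d-1}$.

**Lemma 5.**

(a) The function $\sigma$ is continuous and nondecreasing, and $\sigma(1)=1$. For $\theta,t\in(0,1]$,
$$\theta^{d-1}\sigma(t)\le\sigma(\theta t)\le C\theta^{(d-1)/2}\sigma(t).$$

(b) Fix $\eta>0$. For all sufficiently small $t$ there is $u$ with $\operatorname{diam}\Gamma(u,t)\le\eta$ and $|\Gamma(u,t)|\le C_\eta t\sigma(t)$.

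*Proof.* By Brunn's theorem and symmetry, the area of $B\cap\{\langle u,\cdot\rangle=s\}$ is nonincreasing in $s\in[0,1]$. Hence $\sigma$ is nondecreasing. The inclusion $y_0+\theta(\Gamma(u,t)-y_0)\subset\Gamma(u,\theta t)$ gives the left inequality, and continuity follows.

For the right inequality we may assume $\theta\le1/4$. Let $\Gamma=\Gamma(u,t)$ attain the minimum defining $\sigma(t)$. By John's theorem there is a positive definite quadratic form $q$ on $u^\perp$ with $T'\subset\{q\le1\}\subset\sqrt d\,T'$. Let $y_*$ maximize
$$F(y)=\langle u,y\rangle+\tfrac t4q(\pi y)$$
over $\Gamma$, and put $v=\nabla F(y_*)$. Since $F(y_*)\ge F(y_0)=1$, we have
$$\langle u,y_*\rangle\ge1-t/4,\qquad \langle v,y_*\rangle=\langle u,y_*\rangle+\tfrac t2q(\pi y_*)\in[1,\tfrac32].$$
Also $\langle v,y_0\rangle=1$. For $y\in\Gamma$,
$$\langle v,y_*-y\rangle=F(y_*)-F(y)+\tfrac t4q(\pi(y-y_*))\ge\tfrac t4q(\pi(y-y_*)).\tag{3}$$
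On the base $B\cap\{\langle u,\cdot\rangle=1-t\}$ we have $F\le1-3t/4$, so the left side of (3) is at least $3t/4$ there.

The convex set $\Gamma'=\{y\in B:\langle v,y_*-y\rangle\le2\theta t\}$ thus contains $y_*$ and misses the base. So $\Gamma'\subset\Gamma$. By (3), $y_*$ maximizes $v$ on $B$. Hence $\|v\|_*\in[1,\frac32]$ and $\Gamma(v/\|v\|_*,\theta t)\subset\Gamma'$.

By (3) again, $\pi\Gamma'\subset\pi y_*+\{q\le8\theta\}$. Chords of $\Gamma'$ parallel to $y_0$ have length at most $2\theta t$. With (2) this gives
$$|\Gamma'|\le C\theta t\cdot\theta^{(d-1)/2}\sigma(t),\qquad\operatorname{diam}\Gamma'\le C\sqrt\theta+t.$$
This proves (a). For (b), fix a small $\theta$ and apply these bounds with $t/\theta$ in place of $t$. ∎

Set $\sigma(0)=0$. We have $\delta(s)=1$ for $s\le1$ and $\sigma(\delta(s))=1/s$ for $s\ge1$. Lemma 5(a) gives
$$\delta(s)\le CM^{2/(d-1)}\delta(Ms)\quad(s>0,\ M\ge1),\tag{4}$$
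$$cs^{-2/(d-1)}\le\delta(s)\le s^{-1/(d-1)}\quad(s\ge1).\tag{5}$$

**Lemma 6.** If $\|y\|=1-t$ with $0<t\le1$, then $E=\{z:\|z\|+\|z-y\|<1\}$ has volume at least $c\sigma(t)$.

*Proof.* Let $A=B-y$ and $M=A\cap(-A)$. Let $g$ be the centroid of the polar body $A^\circ$. Minkowski's inclusion $-(A^\circ-g)\subset d(A^\circ-g)$ says that $((d+1)g-v)/d\in A^\circ$ for all $v\in A^\circ$.

So if $z\in A$ and $\langle g,z\rangle\ge0$, then $\langle v,-z\rangle\le d$ for all $v\in A^\circ$, that is, $-z\in dA$. Therefore
$$A\cap\{\langle u,\cdot\rangle\ge0\}\subset dM,$$
where $u=g/\|g\|_*$ (any unit functional will do if $g=0$). Since $\langle u,y\rangle\le1-t$, the left side contains $\Gamma(u,t)-y$. Hence $|M|\ge ct\sigma(t)$.

For $z\in M$ we have $\|y\pm z\|\le1$. So for $s\in[\frac14,\frac34]$,
$$\|sy+\tfrac z4\|+\|(1-s)y-\tfrac z4\|\le(s-\tfrac14)\|y\|+\tfrac14+(\tfrac34-s)\|y\|+\tfrac14=1-\tfrac t2.$$
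Thus $E\supset[\frac14,\frac34]y+\frac14M$. This suffices if $t\ge1/2$.

Let $t<1/2$. A norming functional of $y$ has absolute value at most $t$ on $M$, so chords of $M$ parallel to $y$ have length at most $2t$. The orthogonal projection of $M$ along $y$ therefore has area at least $c\sigma(t)$. The segment $[\frac14,\frac34]y$ has length at least $1/4$, and the claim follows. ∎

## 3. The upper bound in Theorem 1

Call a family of balls $B_i=x_i+r_iB$ with centres in $Q$ *irredundant* if each $B_i$ meets
$$V_i=Q\setminus\bigcup_{j\ne i}B_j.$$
Subfamilies of an irredundant family are irredundant. If the family has at least two members, all radii are less than $\Delta$. Define the *protrusion* of $B_i$ by
$$h_i=r_i-\operatorname{dist}(x_i,V_i)\in[0,r_i].$$

**Proposition 7 (packing inequality).** Every irredundant family of at least two balls satisfies
$$\sum_i r_i^d\,\sigma(h_i/r_i)\le C.$$

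*Proof.* Choose $\nu_i\in\overline{V_i}$ with $\|\nu_i-x_i\|=r_i-h_i$. Then $\|\nu_i-x_j\|\ge r_j$ for $j\ne i$. The sets
$$E_i=\{z:\|z-x_i\|+\|z-\nu_i\|<r_i\}$$
are pairwise disjoint. Indeed, a point of $E_i\cap E_j$ would give, by the triangle inequality,
$$r_i+r_j\le\|x_i-\nu_j\|+\|x_j-\nu_i\|<r_i+r_j.$$
All $E_i$ lie in $Q+\Delta B$, and $|E_i|\ge cr_i^d\sigma(h_i/r_i)$ by Lemma 6. ∎

Let $p_n$ be the probability that $n$ independent balls with law $\mu$ are irredundant.

**Proposition 8.** For $n\ge2$ we have $p_n\le C\omega_np_{n-1}$.

*Proof.* By Proposition 7, at least half the members of an irredundant family of size $n$ satisfy $r_i^d\sigma(h_i/r_i)\le C/n$. By (4), they satisfy $h_i\le C_1r_i\delta(nr_i^d)$. By exchangeability, $p_n/2$ is at most the probability that the family is irredundant and its last ball satisfies this inequality.

Condition on the first $n-1$ balls. They must be irredundant and leave a nonempty set $V\subset Q$ uncovered. Write $g(x)=\operatorname{dist}(x,V)$. It suffices to show, uniformly in $V$, that
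$$\mu\{(x,r):r\le\Delta,\ 0\le r-g(x)\le C_1r\delta(nr^d)\}\le C\omega_n.\tag{6}$$

*Case (D).* Fix $x$, write $g=g(x)$, and let $J$ be the set of radii admitted in (6). For $r\in J$,
$$\mathbb P[R\in J,\ R\le r]\le C(r^\alpha-g^\alpha)\le Cr^{\alpha-1}(r-g)\le Cr^\alpha\delta(nr^d).$$
If $1\le nr^d\le n$, then $r^\alpha\delta(nr^d)\le\omega_n$ by definition. If $nr^d<1$, this quantity is at most $n^{-\alpha/d}\le\omega_n$. If $r>1$, it is at most $\Delta^\alpha\delta(n)\le C\omega_n$. Taking the supremum over $r\in J$ and integrating over $x$ proves (6).

*Case (C).* By (4), it suffices to show that $H=\{x\in Q:\rho-h\le g(x)\le\rho\}$ has volume at most $Ch$. We may assume $h\le\rho/2$.

Fix a finite $\frac14$-net of the unit sphere. For $e$ in the net, let $H_e$ consist of those $x\in H$ for which $x+g(x)y\in\overline V$ for some unit vector $y$ with $\|y-e\|\le\frac14$. These closed sets cover $H$. For $x\in H_e$ and $2h<\tau\le\rho/2$,
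$$g(x+\tau e)\le\|g(x)y-\tau e\|\le g(x)-\tfrac34\tau<\rho-h.$$
So every segment of length $\rho/2$ parallel to $e$ meets $H_e$ in a set of diameter at most $2h$. Fubini's theorem gives $|H_e|\le Ch$. ∎

For $k\le n$ we have $\omega_k\le C(n/k)^C\omega_n$. This follows from (4) under (C), and from the definition under (D). Since $\prod_{k\le n}(n/k)\le e^n$, iterating Proposition 8 gives
$$p_n\le(C\omega_n)^n.\tag{7}$$

A minimal representation of $S$ is irredundant. So if $K\ge n$, some $n$ of the $N$ balls are irredundant. Therefore
$$\mathbb P[K\ge n]\le\mathbb E\binom Nn\,p_n=\frac{\lambda^n}{n!}p_n\le(C\omega_n/n)^n.$$

## 4. The lower bound in Theorem 1

A *system of size $n$* consists of Borel sets $Z_1,\dots,Z_n\subset Q\times(0,\infty)$, a nonempty set $Y\subset B$ and a number $\zeta>0$, such that for $i\ne j$, $(x,r)\in Z_i$ and $(x',r')\in Z_j$,
$$x+rY\subset Q,\qquad\operatorname{dist}(x+rY,\ x'+r'B)\ge\zeta.$$
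The $Z_i$ are then disjoint. Let $\mathcal E$ be the event that $N=n$ and each $Z_i$ contains exactly one ball. On $\mathcal E$ we have $K=n$, and
$$\mathbb P[\mathcal E]=e^{-\lambda}\lambda^n\prod_i\mu(Z_i).\tag{8}$$
So it suffices to construct, for large $n$, a system of size $n$ with $\mu(Z_i)\ge c\omega_n/n$. Surplus sets $Z_i$ can always be discarded.

**Lemma 9.** Fix $\eta\in(0,\frac14]$. For any $u,t,y_0$ as in Section 2, there are at least $c_\eta t/|\Gamma(u,t)|$ compact sets $P_i\subset6\eta B$, each of volume at least $c_\eta|\Gamma(u,t)|$, with the following property. If $i\ne j$, $z\in P_i$, $z'\in P_j$ and $b,b'\in[1,2]$, then
$$\operatorname{dist}\big(z+b(\Gamma(u,t/8)-y_0),\ z'+b'(B-y_0)\big)\ge t/4.$$

*Proof.* Take a maximal set of points $z_i\in u^\perp\cap\eta B$ with $z_i-z_j\notin3T'$ for $i\neq j$. The sets $z_i+3T'$ cover $u^\perp\cap\eta B$, so there are at least $c_\eta/|T'|_{d-1}$ points. Put
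$$P_i=z_i+\eta T'+[0,\eta t]y_0.$$
The claims on number, location and volume follow from (2).

Suppose that $w=z+b(y-y_0)$ and $w'=z'+b'(y'-y_0)$ satisfy $\|w-w'\|<t/4$, where $y\in\Gamma(u,t/8)$ and $y'\in B$. Then $\langle u,w\rangle\ge-t/4$, so $\langle u,w'\rangle\ge-t/2$. Hence $b'(\langle u,y'\rangle-1)\ge-3t/4$, and $y'\in\Gamma(u,t)$.

It follows that $b\pi y$ and $b'\pi y'$ lie in $2T$. Also $\pi(w-w')\in\frac12T'$ by (2). Thus $z_i-z_j\in(2\eta+2+\frac12)T'\subset3T'$, a contradiction. ∎

**Construction under (C).** Let $o$ be the centre of $Q$. Fix $\eta\le\frac14$ so small that $o+\rho(\frac12+7\eta)B\subset Q$. Let $t=\delta(Mn)$ with $M$ a large constant, and take $u$ from Lemma 5(b). Put
$$Z_i=\{(o+\rho(z-y_0/2),\rho):z\in P_i\},\qquad Y=\Gamma(u,t/8),\qquad\zeta=\rho t/4.$$
Since $Y\subset y_0+\eta B$, all centres $x$ and all sets $x+\rho Y$ lie in $Q$. By Lemma 9 this is a system of size at least $c/\sigma(t)=cMn\ge n$. By (4), $\mu(Z_i)\ge ct\sigma(t)\ge c\delta(n)/n$, as required.

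**Construction under (D).** Let $r_1<r_0/2$ be a small constant. For $r\le r_1$, the cube contains at least $cr^{-d}$ disjoint balls $o+7rB$. For any $u,t$, apply Lemma 9 with $\eta=\frac14$. For each centre $o$ and each $i$, take the set
$$\{(o+r(z-by_0),\ rb):z\in P_i,\ b\in[1,2]\}.$$
Its balls lie in $o+6rB$, and its $\mu$-measure is $r^d|P_i|\,\mathbb P[r\le R\le2r]$. These sets form a system with $Y=\Gamma(u,t/8)$, $\zeta=rt/4$ and
$$\text{size}\ \ge\frac{c\,r^{-d}\,t}{|\Gamma(u,t)|},\qquad\mu(Z_i)\ge cr^{d+\alpha}|\Gamma(u,t)|.\tag{9}$$

Let $s$ attain the maximum defining $\omega_n$. Take $t=\delta(s)$, let $u$ attain the minimum defining $\sigma(t)$, and put $r=c_1(s/n)^{1/d}$. Then $|\Gamma(u,t)|\asymp t/s$. For a small constant $c_1$ the size is at least $n$, and
$$\mu(Z_i)\ge c(s/n)^{1+\alpha/d}\delta(s)/s=c\omega_n/n.$$
This completes the proof of Theorem 1. ∎

## 5. Proof of Corollary 2

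If $\sigma(t)\asymp t^{1/\gamma}$, then $\delta(s)\asymp s^{-\gamma}$ for $s\ge1$, and Theorem 1 gives the stated values of $a$. We check this hypothesis.

*Polytopes.* Suppose $u$ attains its maximum on $B$ exactly on a face $F$. Then $\Gamma(u,t)$ lies within distance $Ct$ of $F$ and contains $(1-\frac t2)F+\frac t2B$. So for this fixed $u$,
$$|\Gamma(u,t)|\asymp t^{d-\dim F}.\tag{10}$$
Taking $F$ to be a vertex gives $\sigma(t)\le Ct^{d-1}$. Lemma 5 gives the reverse bound.

*The $\ell_p$ norms, $1<p<\infty$.* Let $q=p\wedge2$. The gradient of $\|\cdot\|^p$ is $(q-1)$-Hölder on bounded sets, and it equals $pu$ at $y_0$. So for $\|z\|\le1$,
$$\|y_0+z\|^p\le1+p\langle u,z\rangle+C\|z\|^q.$$
Every cap $\Gamma(u,t)$ therefore contains all $y_0+z$ with $-t\le\langle u,z\rangle\le-t/2$ and $\|z\|\le ct^{1/q}$. Hence $\sigma(t)\ge ct^{(d-1)/q}$.

For $p\ge2$ the reverse bound is in Lemma 5. For $p<2$ it follows from $\Gamma(e_1,t)\subset[1-t,1]\times[-(pt)^{1/p},(pt)^{1/p}]^{d-1}$.

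Finally, if $\alpha\le d/(d-1)$, then (5) gives $\omega_n=n^{-\alpha/d}$ for every norm. ∎

## 6. Quantization: proof of Theorem 3

### 6.1 Upper bound on the error

**Lemma 10.** Let $W$ be a random nonnegative integer such that $S\in\{\emptyset,Q\}$ when $W=0$. Suppose that for all $w\ge1$ and $\varepsilon<1/3$, the pictures occurring on $\{W=w\}$ have an $\varepsilon$-net in $d_H$ of size at most $(C\varepsilon^{-1}\log\varepsilon^{-1})^w$. Then for fixed $\theta\in(0,1)$ and large $L$,
$$D(L)\le\sum_{1\le w\le L^{2/3}}\mathbb P[W=w]\,e^{-(1-\theta)L/w}+\Delta\,\mathbb P[W>L^{2/3}].$$

*Proof.* Take as codebook $\emptyset$, $Q$, and the nets with $\varepsilon=e^{-(1-\theta)L/w}$ for $1\le w\le L^{2/3}$. Its size is at most $2+L(CL)^{L^{2/3}}e^{(1-\theta)L}\le e^L$. ∎

For $x,x'\in Q$ we have
$$d_H\big(Q\cap(x+rB),\ Q\cap(x'+r'B)\big)\le\|x-x'\|+|r-r'|,\tag{11}$$
as one sees by moving a point of either set towards the centre of the other ball.

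Let $m=d$ under (C) and $m=d+1$ under (D). Put $W=0$ if $S\in\{\emptyset,Q\}$, and $W=mK$ otherwise. In the latter case all radii are less than $\Delta$, so Lemma 10 applies by (11). Theorem 1 gives $\mathbb P[K\ge n]\le C_\theta\exp(-(1-\theta)n\log(n/\omega_n))$. Hence
$$D(L)\le C_\theta Le^{-(1-\theta)\Phi_m(L)}+Ce^{-L^{2/3}}.$$
By (5), $cn^{-2/(d-1)}\le\omega_n\le1$, so $\Phi_m(L)\asymp\sqrt{L\log L}$. As $\theta$ is arbitrary, $-\log D(L)\ge(1-o(1))\Phi_m(L)$.

### 6.2 Lower bound on the error

Consider a sequence of systems, one of each large size $n$, with $\zeta\ge n^{-C}$ and $\mu_n:=\min_i\mu(Z_i)\ge n^{-C}$. Let $\mathcal U$ be the set of functionals $v$ with $\|v\|_*\le2$ whose maximum over $B$ is attained at a point of $Y$. For two balls $(x,r)$ and $(x',r')$, the difference of their support functions is
$$\psi(v)=\langle v,x'-x\rangle+(r'-r)\|v\|_*.$$
Say that the sequence has *rank $m$* if for all $i$, all $(x,r)\in Z_i$ and all $\varepsilon>0$,
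$$\mu\{(x',r')\in Z_i:|\psi|\le\varepsilon\text{ on }\mathcal U\}\le n^C\varepsilon^m.$$

**Lemma 11.** If the sequence has rank $m$, then for all large $n$ and all $L>0$,
$$-\log D(L)\le n\log(1/\mu_n)+\frac L{mn}+Cn.$$

*Proof.* Let $S,S'$ be pictures formed by balls $(x_i,r_i)\in Z_i$ and $(x_i',r_i')\in Z_i$, with $d_H(S,S')<2\varepsilon\le\zeta$. Let $v\in\mathcal U$ attain its maximum at $y\in Y$. The point $x_i+r_iy$ lies in $S$, so it is at distance less than $2\varepsilon$ from a point of $S'$. By the definition of a system, that point lies in $x_i'+r_i'B$. Exchanging the roles of $S$ and $S'$, we obtain $|\psi|\le4\varepsilon$ on $\mathcal U$ for each of the $n$ pairs of balls.

Given $\mathcal E$, the balls are independent with laws $\mu(\cdot\mid Z_i)$. Fix a set $A$. If some picture occurring on $\mathcal E$ is at distance less than $\varepsilon$ from $A$, compare all other such pictures with it. This gives
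$$\mathbb P[d_H(S,A)<\varepsilon\mid\mathcal E]\le(n^{C_2}\varepsilon^m)^n.$$

Take $\varepsilon=n^{-C_3}e^{-L/(mn)}$ with $C_3$ large. Then $2\varepsilon\le\zeta$ and $e^L(n^{C_2}\varepsilon^m)^n\le\frac12$. A union bound over the codebook gives $D(L)\ge\frac12\varepsilon\,\mathbb P[\mathcal E]$. Now use (8). ∎

The minimizing $n$ in $\Phi_m(L)$ tends to infinity, and it is $o(\Phi_m(L))$ because $n\log n\le\Phi_m(L)$. So it remains to find systems of the right rank with $\mu_n\ge n^{-1+o(1)}\omega_n$.

In the systems of Section 4, the quantities $t$, $\zeta$, $\mu_n$ and all radii are at least $n^{-C}$. Under (D), the density of $\mu$ on each $Z_i$ is therefore at most $n^C$. Moreover,
$$\mathcal U\supset\{u+g:\|g\|_*\le t/16\}.\tag{12}$$
Indeed, a maximizer $y$ of $u+g$ on $B$ satisfies $\langle u,y\rangle\ge\langle u+g,y_0\rangle-t/16\ge1-t/8$. Suppose now that $|\psi|\le\varepsilon$ on $\mathcal U$.

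*Case (C).* Here $r'=r$, so (12) gives $\|x'-x\|\le32\varepsilon/t$. The rank is $d$.

*Case (D), power-smooth norm.* Choose $g$ with $\langle g,y_0\rangle=0$ and $\|g\|_*=t/16$. Let $M=\|u+g\|_*\in[1,2]$. The functionals $u/M$ and $(u+g)/M$ lie in the dual unit ball, and their midpoint takes the value $1/M$ at $y_0$. Power-smoothness gives $M-1\ge ct^q$. The same holds for $-g$. Since
$$\psi(u+g)+\psi(u-g)-2\psi(u)=(r'-r)(\|u+g\|_*+\|u-g\|_*-2),$$
we get $|r'-r|\le C\varepsilon t^{-q}$. Then (12) gives $\|x'-x\|\le C\varepsilon t^{-q-1}$. The rank is $d+1$.

*Case (D), small balls, any norm.* Let $r=cn^{-1/d}$ and choose $n$ disjoint balls $o_i+4rB\subset Q$. Take $Z_i=(o_i+rB)\times[r,2r]$, $Y=B$ and $\zeta=r$. Then $\mu_n\asymp n^{-1-\alpha/d}$. The values $\psi(\pm v)$ with $\|v\|_*=1$ show that $|r'-r|\le\varepsilon$ and $\|x'-x\|\le\varepsilon$. The rank is $d+1$. This handles the case $\omega_n=n^{-\alpha/d+o(1)}$ and completes the proof of Theorem 3. ∎

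## 7. Polyhedral norms: proof of Theorem 4

Assume (D), and let $\beta=\min(\alpha/d,\gamma_*)$, so that $\kappa=(1+\beta)/(d+1)$.

### 7.1 Lower bound on the error

By Lemma 11 and (1), a sequence of systems of rank $m$ with $\mu_n\ge cn^{-a}$ gives
$$-\log D(L)\le(1+o(1))\sqrt{2(a/m)L\log L}.$$
The small-ball systems have $a/m=(1+\alpha/d)/(d+1)$. It remains to achieve $a/m=(1+\gamma_*)/(d+1)$.

Let $F$ be a vertex of $B$ if $d=2$, and an edge if $d\ge3$. Put $j=d-\dim F\ge2$, and let $u$ attain its maximum exactly on $F$. Use (9) and (10) with $r=r_1$ and $t=cn^{-1/(j-1)}$. This gives systems of size $n$ with $\mu_n\ge cn^{-j/(j-1)}$.

Let $w$ be a vertex of $F$. Its normal cone $\{v:\langle v,w\rangle=\|v\|_*\}$ is convex, has nonempty interior and contains $u$. By (12), its intersection with $\mathcal U$ contains a ball of radius $ct$. On this cone,
$$\psi(v)=\langle v,(x'+r'w)-(x+rw)\rangle.$$
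So $|\psi|\le\varepsilon$ on $\mathcal U$ determines $x'+r'w$ up to an error $C\varepsilon/t$.

For $d=2$ this gives rank 2, and $a/m=2/2=(1+\gamma_*)/3$. For $d\ge3$, the two endpoints of $F$ determine both $x'$ and $r'$ up to $C\varepsilon/t$. So the rank is $d+1$, and $a=(d-1)/(d-2)=1+\gamma_*$.

### 7.2 Removing invisible parameters

Write $B=\{y:\langle a_k,y\rangle\le1\text{ for all }k\}$, with one functional for each facet, so $\|a_k\|_*=1$. By compactness we can fix $\eta\in(0,\frac14)$ such that, for each $y\in B$, the facets with $\langle a_k,y\rangle>1-2\eta$ have a common vertex $w(y)$. If $y$ is a vertex, then necessarily $w(y)=y$.

**Lemma 12.** Suppose $\|x-x'\|\le\eta r$, $|r-r'|\le\eta r$, $y\in B$ and $x+ry\notin x'+r'B$. Then some facet $k$ through $w(y)$ satisfies $\langle a_k,x\rangle+r>\langle a_k,x'\rangle+r'$. In particular, $x+rw(y)\notin x'+r'B$.

*Proof.* Some $k$ satisfies $\langle a_k,x+ry\rangle>\langle a_k,x'\rangle+r'$. This forces $\langle a_k,y\rangle>1-2\eta$, so the facet contains $w(y)$. Now use $\langle a_k,y\rangle\le1=\langle a_k,w(y)\rangle$. ∎

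Call the numbers $\rho=\Delta(1+\eta)^{-j}$, $j\ge1$, *scales*. For each scale, partition $Q$ into $O(\rho^{-d})$ Borel cells of diameter at most $\eta\rho$. A *class* is a set of balls of the form (cell) $\times\,[\rho,(1+\eta)\rho)$.

In a family of balls with radii less than $\Delta$, call a vertex of a ball *free* if it lies in no other ball of the family from the same class. Call the family *rigid* if every ball has at least two free vertices. Subfamilies of rigid families are rigid.

Suppose $S\notin\{\emptyset,Q\}$. Start from a minimal representation of $S$ and repeat the following step as long as possible, making all choices by a fixed rule.

> Find an unmodified ball $(x,r)$ that has at most one free vertex within the family of unmodified balls. Choose a vertex $v$ of $B$ such that no vertex other than $x+rv$ is free. Replace the ball by the *modified* ball $(x+(r-\rho)v,\ \rho)$, where $\rho$ is its scale.

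**This step does not change the union.** The new ball is the image of the old one under a contraction about $x+rv$. So it lies in the old ball and contains $x+rv$. Suppose a point $x+ry$ of the old ball lay neither in the new ball nor in another unmodified ball of the same class. By Lemma 12, the same would hold for $x+rw(y)$. This vertex would be free and different from $x+rv$, a contradiction.

At the end there are $k_1$ modified and $k_2$ unmodified balls. The originals of the modified balls form an irredundant family, and the unmodified balls form a rigid family. Put
$$W=dk_1+(d+1)k_2,$$
and put $W=0$ if $S\in\{\emptyset,Q\}$.

**Lemma 10 applies to $W$.** By (11), the intersections of unmodified balls with $Q$ have an $\varepsilon$-net of size $C\varepsilon^{-d-1}$.

A modified ball of radius $\rho$ has its centre within $\rho/4$ of $Q$. Take two such centres $x',x''$ at distance $h$, and take $x\in Q$ with $\|x-x''\|\le\rho/4$. Move a point of $Q\cap(x'+\rho B)$ the fraction $h/(h+3\rho/4)$ of the way to $x$. It lands in $Q\cap(x''+\rho B)$ and travels at most $2h$. So for each scale, the intersections of modified balls with $Q$ have an $\varepsilon$-net of size $C\varepsilon^{-d}$.

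Scales below $\varepsilon/4$ can be handled together by singletons, and there are $O(\log\varepsilon^{-1})$ other scales. Finally, at most $w+1$ pairs $(k_1,k_2)$ give $W=w$. This verifies the hypothesis of Lemma 10.

### 7.3 The probability of rigidity

Let $q_n$ be the probability that $n$ independent balls with law $\mu$ have radii less than $\Delta$ and form a rigid family.

**Proposition 13.** $q_n\le\exp(-(\beta-o(1))n\log n)$.

For a vertex $w$ of $B$, define the cone
$$\mathcal K_w=\{z:\langle a_k,z\rangle\ge0\text{ for all facets }k\text{ through }w\}.$$
It has nonempty interior and contains $w-v$ for every vertex $v$. Fix a unit vector $e_w$ in its interior that is parallel to none of the vectors $w-v$, $v\ne w$. Let $\Pi_w$ be the orthogonal projection along $e_w$. For a finite set $X_w\subset\mathbb R^d$, possibly empty, put
$$U_w=X_w-\mathcal K_w,\qquad A_w(z)=\big|\Pi_w\big((z-\mathcal K_w)\setminus U_w\big)\cap\Pi_w(4B)\big|_{d-1},$$
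$$G_w(t)=\{z\in2B\setminus U_w:A_w(z)\le t\}.$$

**Lemma 14.** For distinct vertices $v,w$ and $0<t\le1$, uniformly in $X_v$ and $X_w$, the set
$$\{(x,r):x+rv\in G_v(t),\ x+rw\in G_w(t)\}$$
has Lebesgue measure at most $Ct^{\gamma_*}\log(2/t)$.

*Proof.* Let $\tau$ be the Euclidean unit vector in the direction $w-v$. For $y\in\tau^\perp$, let $\ell_w(y)$ be the length of $G_w(t)\cap(y+\mathbb R\tau)$, and define $\ell_v$ likewise. The map $(x,r)\mapsto(x+rv,x+rw)$ is a linear bijection onto the pairs of points lying on a common line parallel to $\tau$. So the measure in question is at most
$$C\int\ell_v\ell_w\le C\int\ell_v^2+C\int\ell_w^2.$$
By symmetry it suffices to bound the last integral. We drop the index $w$.

Suppose that $z'$ and $z=z'+s\tau$ lie in $G(t)$, where $s>0$, and that $z'-he\notin U$ for some $h\in[0,1]$. We claim that
$$t\ge c\,s\,h^{d-2},\tag{13}$$
with the convention $0^0=1$. For a small constant $c_0$, every point $z''$ of
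$$z'-\tfrac h2e+[0,s]\tau+c_0hB$$
satisfies $z-z''\in\mathcal K$ and $z''-(z'-he)\in\mathcal K$. Since $U-\mathcal K=U$, the second relation gives $z''\notin U$. So this set lies in $((z-\mathcal K)\setminus U)\cap4B$. Its projection has area at least $csh^{d-2}$, because $\Pi\tau\ne0$. This proves (13).

If $d=2$, take $h=0$. Then $\ell\le Ct$, so $\int\ell^2\le Ct^2$.

Let $d\ge3$ and $s>0$. Put $h=(C_4t/s)^{1/(d-2)}$ with $C_4$ large, and suppose first that $h\le1$. Consider a line with $\ell(y)>2s$. The points $z'\in G(t)$ on it for which $z'+s'\tau\in G(t)$ for some $s'\ge s$ have total length at least $s$. By (13), they all belong to
$$\{z'\in2B\setminus U:z'-he\in U\}.$$
This set meets each line parallel to $e$ in length at most $Ch$, so it has volume at most $Ch$. Therefore
$$s\,|\{\ell>2s\}|_{d-1}\le C\min\{1,(t/s)^{1/(d-2)}\}.$$
This bound also holds when $h>1$, since the left side is at most $|2B|$. As $\ell$ is bounded,
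$$\int\ell^2=8\int_0^Cs\,|\{\ell>2s\}|_{d-1}\,ds\le Ct^{1/(d-2)}\log(2/t).\qquad∎$$

*Proof of Proposition 13.* Within each class, translate a fixed point of the cell to the origin and divide lengths by the scale. All vertices of balls of the class then lie in $2B$.

For a ball $i$ and a vertex $w$ of $B$, let $z_{i,w}$ be the rescaled vertex $x_i+r_iw$. Take $X_w$ to consist of the points $z_{j,w}$ for the other balls $j$ of the same class, and put $\mathcal A_i=\sum_wA_w(z_{i,w})$. If the vertex $z_{i,w}$ is free, then Lemma 12 with $y=w$ shows that $z_{i,w}\notin U_w$.

A line parallel to $e_w$ meets the cones $z_{i,w}-\mathcal K_w$ in nested half-lines. At most one of these contains a point outside all the others. So for fixed $w$, the projected sets defining the $A_w(z_{i,w})$ are disjoint within a class. Hence the sum of $\mathcal A_i$ over a class is at most $C$.

Consider a family of $n\ge2$ balls, and let $\rho_i$ be the scale of ball $i$. Each of the $O(\log n)$ scales above $n^{-1/d}$ has $O(\rho^{-d})$ classes. At most $n$ classes of smaller scale are occupied. Therefore
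$$\sum_i\rho_i^d\mathcal A_i\le C\log n.$$
So at least half the balls satisfy $\mathcal A_i\le t_{\rho_i}$, where $t_\rho=C\log n/(n\rho^d)$.

As in Proposition 8, use exchangeability and condition on the first $n-1$ balls, which must be rigid. This fixes the sets $X_w$ for every class the last ball may fall in. The last ball must have two free vertices and satisfy $\mathcal A_n\le t_{\rho_n}$. In the rescaled coordinates of a class, $\mu$ has density at most $C\rho^{d+\alpha}$. Apply Lemma 14 when $t_\rho\le1$ and the trivial bound otherwise, and sum over classes and pairs of vertices:
$$q_n\le Cq_{n-1}\log n\sum_\rho\rho^\alpha\min(1,t_\rho^{\gamma_*}).$$

Scales below $n^{-1/d}$ contribute $O(n^{-\alpha/d})$ to the sum. For each other scale, $\rho^\alpha(n\rho^d)^{-\gamma_*}\le Cn^{-\beta}$, as one checks at the endpoints $\rho=n^{-1/d}$ and $\rho=\Delta$. Thus $q_n\le C(\log n)^Cn^{-\beta}q_{n-1}$, and iteration finishes the proof. ∎

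### 7.4 Upper bound on the error

Put $p_0=q_0=1$. Counting disjoint pairs of subfamilies of the Poisson sample gives, for $w\ge1$,
$$\mathbb P[W=w]\le\sum_{dk_1+(d+1)k_2=w}\frac{\lambda^{k_1}p_{k_1}}{k_1!}\cdot\frac{\lambda^{k_2}q_{k_2}}{k_2!}.$$
We have $1+\beta=(d+1)\kappa$. Since $\gamma_*\le2/(d-1)$, we also have $1+\min(\frac\alpha d,\frac1{d-1})\ge d\kappa$.

Fix $\theta\in(0,1)$, and write $w_1=dk_1$ and $w_2=(d+1)k_2$. By (7), Section 5 and Proposition 13, the two factors are at most $C_\theta\exp(-(1-\frac\theta2)\kappa w_i\log w_i)$ for $i=1,2$ respectively. By convexity, $w_1\log w_1+w_2\log w_2\ge w\log(w/2)$. Hence
$$\mathbb P[W=w]\le C_\theta\exp(-(1-\theta)\kappa w\log w).$$
Lemma 10 and (1) now give
$$-\log D(L)\ge(1-\theta-o(1))\sqrt{2\kappa L\log L}.$$
Letting $\theta\to0$ and combining with Section 7.1 proves Theorem 4. ∎
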